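\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Construction of Two-Peak Solutions to the Webster
Scalar Curvature Problem with Cylindrical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorems of Cao, Peng and Yan for
two-peak solutions of the Webster scalar curvature problem. The linearized
operator is inverted by factoring it into one-bubble operators, and the
interaction estimates all follow from one limit in $L^1$. The perturbative
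theorem is proved in full. The non-perturbative theorem is proved for
flatness exponents up to $n+1$, and an example shows that larger exponents
need a further hypothesis.
\end{abstract}

\section{Introduction and main results}

The Webster scalar curvature problem asks which functions on the CR sphere
$\mathbb S^{2n+1}$ are curvatures of contact forms conformal to the standard
one. The Cayley transform carries it to the Heisenberg group
$\Hn=\mathbb C^n\times\R$, where it takes the form
\begin{equation}\label{P}
-\Delta_{\Hn}u=\Phi\,u^{1+2/n},\qquad u>0 .
\end{equation}
Here $\Delta_{\Hn}=\sum_i(X_i^2+Y_i^2)$, with $X_i=\pa_{x_i}+2y_i\pa_t$ and
$Y_i=\pa_{y_i}-2x_i\pa_t$.

Constant curvature was studied by Jerison and Lee \cite{JL}, and curvature
close to a constant by Malchiodi and Uguzzoni \cite{MU}. Cylindrical
curvatures, $\Phi(Z,t)=\Phi(|Z|,t)$, were considered in \cite{FU,CFMS}. For
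these, Cao, Peng and Yan \cite{CPY} found solutions concentrating at two
points, in analogy with the Riemannian results of \cite{CNY,Yan}. Later work,
under other hypotheses, includes variational gluing \cite{TWZ}, periodic
solutions \cite{WZ} and degree formulas \cite{QTW}. Our purpose is to prove
the theorems of \cite{CPY} more simply.

Let $S^1_0(\Hn)$ be the completion of $C_c^\infty(\Hn)$ in the norm
$\|\nabla_{\Hn}u\|_{L^2}$, and $S^1_{cy}(\Hn)$ its subspace of cylindrical
functions. Put $\rho(Z,t)=(|Z|^4+t^2)^{1/4}$ and
\[
V_{s,\lambda}(Z,t)=(2n\lambda)^n
\bigl((1+\lambda^2|Z|^2)^2+\lambda^4(t-s)^2\bigr)^{-n/2}.
\]
The functions $K$ and $\Phi$ below are bounded, continuous and cylindrical.
The main result is \cite[Theorem 1.1]{CPY}, with a slightly weaker assumption
on the remainder.

\begin{theorem}\label{T1}
Let $n\ge2$ and $\bar t_1\ne\bar t_2$. Suppose that near $(0,\bar t_j)$,
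$j=1,2$,
\[
K(Z,t)=K(0,\bar t_j)+b_j|Z|^{2\gamma_j}+a_j|t-\bar t_j|^{\gamma_j}
+o\bigl(\rho(Z,t-\bar t_j)^{2\gamma_j}\bigr),
\]
where $a_j,b_j<0$ and $1<\gamma_j<n$. Then for every small $\va>0$, equation
\eqref{P} with $\Phi=1+\va K$ has a solution
\[
u_\va=V_{s_{\va,1},\lambda_{\va,1}}+V_{s_{\va,2},\lambda_{\va,2}}+v_\va
\in S^1_{cy}(\Hn),
\]
where $\lambda_{\va,j}\to\infty$, $s_{\va,j}\to\bar t_j$ and
$\|v_\va\|_{S^1_0}\to0$ as $\va\to0$.
\end{theorem}

The same argument gives the non-perturbative result.

\begin{theorem}\label{T2}
Let $n\ge1$, $|\bar t_j|\to\infty$, $K_j=\Phi(0,\bar t_j)$ and
$n<\gamma_j<n+2$. Suppose that, with positive constants $c_1,a_0,a_1,\nu$
independent of $j$, we have $K_j\ge c_1$ and
\[
a_0\rho(Z,t)^{2\gamma_j}\le K_j-\Phi(Z,\bar t_j+t)\le a_1\rho(Z,t)^{2\gamma_j}
\qquad\text{for }\rho(Z,t)<\nu .
\]
Suppose also that for each $j$
\begin{equation}\label{extra}
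\gamma_j\le n+1\quad\text{or}\quad K_j=\sup\Phi .
\end{equation}
Given $\mu>0$ and $j_1$, for every large $j_2$ equation \eqref{P} has a
solution $\sum_{l=1}^2K_{j_l}^{-n/2}V_{s_l,\lambda_l}+v\in S^1_{cy}(\Hn)$ with
\[
\|v\|_{S^1_0}\le\mu,\quad |s_l-\bar t_{j_l}|\le\mu,\quad
|s_1-s_2|\ge1/\mu,\quad\lambda_l\ge1/\mu .
\]
\end{theorem}

Theorem 1.2 of \cite{CPY} is stated without \eqref{extra}, but the moment of
the bubble that appears in its proof diverges when $\gamma_j\ge n+1$. We do
not prove the statement without \eqref{extra}. Proposition \ref{counter}
shows that it is false for cylindrical solutions, which are the ones
constructed in \cite{CPY}.

As in \cite{CPY}, we pass to a Hardy--Sobolev equation and make a
finite-dimensional reduction in the tradition of \cite{Ba,Rey}. The proof is
simpler for four reasons.
\begin{enumerate}
\item We add a finite-rank term to the equation and solve it in the whole
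space. There is no moving constraint, and there are no Lagrange multipliers
to estimate.
\item The linearized operator is then, up to a small error, the
\emph{product} of two invertible one-bubble operators. This replaces the
blow-up argument of \cite[Proposition 3.3]{CPY}.
\item One weighted $L^1$ size $m$ of the error controls every remainder, and
a single expansion gives the reduced energy together with its derivatives.
Two short lemmas replace the nine in the appendix of \cite{CPY}, and no
integral is evaluated.
\item In logarithmic variables the reduced equations separate, so the
Poincar\'e--Miranda theorem replaces the degree computation.
\end{enumerate}
The finite-rank term is E.~Schmidt's classical device (see \cite{VT}), and the
decoupling of distant compact operators is familiar from multiple-well
problems \cite{KS}. The ansatz and the concentration rates are those of
\cite{CPY}. The use of minimization for Theorem \ref{T2} comes from
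\cite{Yan,CPY}. No lemma of \cite{CPY} is used.

Section 2 states the Euclidean form of the theorems. Section 3 carries out the
reduction, and Section 4 completes the proofs. Section 5 contains the two
basic estimates and the counterexample.

\section{An equivalent problem}

From now on $x=(y,z)\in\R^k\times\R^h$, with $k\ge2$ and $h\ge1$, and
\[
n=k+h-2,\qquad p=1+2/n\in(1,3],\qquad q=p+1,\qquad q'=q/p .
\]
\emph{An integral with no measure shown is taken with respect to $dx/|y|$},
and $|\cdot|_s$ is the corresponding $L^s$ norm. Thus
$\int f(|x|)=C\int_0^\infty f(r)r^n\,dr$. Let $X=D^{1,2}(\R^{k+h})$, with
$\ip uv=\int\nabla u\cdot\nabla v\,dx$. For bounded $\phi$ we consider
\begin{equation}\label{E}
-\Delta u=\phi\,\frac{u^p}{|y|},\qquad u\in X,\quad u>0\ \text{a.e.}
\end{equation}
For $\phi=1$ it is solved by the bubbles
\[
U_{\delta,\eta}=\frac{c_*\,\delta^{n/2}}
{\bigl((\delta+|y|)^2+|z-\eta|^2\bigr)^{n/2}},\qquad
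\delta>0,\ \eta\in\R^h,
\]
where $c_*=(n(k-1))^{n/2}$. We write $U=U_{1,0}$. Note that $\int U^p<\infty$,
and $\int|x|^\gamma U^q<\infty$ for $0\le\gamma<n+1$. We quote two standard
facts, both also used in \cite{CPY}.
\begin{itemize}
\item[(A)] \emph{Hardy--Sobolev inequality} \cite{BT}: $|u|_q\le C\|u\|$ for
$u\in X$.
\item[(B)] \emph{Nondegeneracy} \cite{CFMS}: the solutions $v\in X$ of
$-\Delta v=pU^{p-1}v/|y|$ form the span of $\pa_\delta U_{\delta,\eta}$ and
$\pa_{\eta_i}U_{\delta,\eta}$, $1\le i\le h$, at $(\delta,\eta)=(1,0)$.
\end{itemize}
By (A), the functional
\[
I(u)=\frac12\|u\|^2-\frac1q\int\phi\,u_+^q
\]
is $C^2$ on $X$. Its nonzero critical points solve \eqref{E}. Indeed, testing
with $u_-$ gives $u\ge0$, and the strong maximum principle applies in the
connected set $\{y\ne0\}$, where the equation is subcritical.

The following change of variables is taken from \cite{CFMS,CPY}.

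\begin{proposition}\label{equiv}
Let $k=n+1$ and $h=1$. For $|y|=|Z|^2$ put $\phi(y,t)=\Phi(Z,t)$ and
$u(Z,t)=2^nw(y,t)$. Up to a constant factor, $w\mapsto u$ is an isometry from
the functions in $X$ that are radial in $y$ onto $S^1_{cy}(\Hn)$. It sends
$U_{\lambda^{-2},s}$ to $V_{s,\lambda}$, and solutions of \eqref{E} to
solutions of \eqref{P}.
\end{proposition}

\begin{proof}
For cylindrical $u$ we have $|\nabla_{\Hn}u|^2=|\nabla_Zu|^2+4|Z|^2u_t^2$.
Substituting $r=|Z|^2$ gives, with the same constant $C$ in both identities,
\[
\int_{\Hn}|\nabla_{\Hn}u|^2\,dZdt=C\|w\|^2,\qquad
\int_{\Hn}\Phi u_+^q\,dZdt=C\int\phi\,w_+^q .
\]
So the two energy functionals are proportional. A nonzero critical point in
$S^1_{cy}(\Hn)$ is a weak solution in $S^1_0(\Hn)$, as one sees by averaging
test functions over the unitary group. It is positive by the Harnack
inequality (see \cite[Section 4]{FU}). The formula for the bubbles is
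immediate.
\end{proof}

We prove the following more general forms of Theorems \ref{T1} and \ref{T2}.
Write $\bar x_j=(0,\bar\eta_j)$.

\begin{theorem}\label{T3}
Let $K$ be bounded and continuous, and let $\bar\eta_1\ne\bar\eta_2$. Suppose
that for $j=1,2$, as $x\to0$,
\[
K(\bar x_j+x)=K(\bar x_j)+P_j(x)+o(|x|^{\gamma_j}),\qquad
P_j(x)=\tilde P_j(y)+\sum_{i=1}^ha_{ji}|z_i|^{\gamma_j}.
\]
Here $1<\gamma_j<n$, $a_{ji}\ne0$, the function $\tilde P_j$ is continuous and
positively homogeneous of degree $\gamma_j$, and
\begin{equation}\label{sign}
\int P_jU^q<0 .
\end{equation}
Then for every small $\va>0$, \eqref{E} with $\phi=1+\va K$ has a solution
$U_{\delta_1,\eta_1}+U_{\delta_2,\eta_2}+v$, where $\delta_j\to0$,
$\eta_j\to\bar\eta_j$ and $\|v\|\to0$ as $\va\to0$.
\end{theorem}

Condition \eqref{sign} takes the place of the sign condition in
\cite[Theorem 2.3]{CPY}. The closed form used there takes the spherical mean
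of $|z_i|^\gamma$ to be $|z|^\gamma/h$, and likewise in $y$. This is not exact
in general, so we keep the integral.

\begin{theorem}\label{T4}
Let $\phi$ be bounded and continuous, $|\bar\eta_j|\to\infty$,
$K_j=\phi(\bar x_j)\ge c_1>0$ and $n<\gamma_j<n+2$. Suppose that, with
$a_0,a_1,\nu>0$ independent of $j$,
\[
a_0|x|^{\gamma_j}\le K_j-\phi(\bar x_j+x)\le a_1|x|^{\gamma_j}
\qquad\text{for }|x|<\nu,
\]
and that for each $j$ either $\gamma_j\le n+1$ or $K_j=\sup\phi$. Given
$\mu>0$ and $j_1$, for every large $j_2$ equation \eqref{E} has a solution
$\sum_{l=1}^2K_{j_l}^{-n/2}U_{\delta_l,\eta_l}+v$ with
\[
\|v\|\le\mu,\quad|\eta_l-\bar\eta_{j_l}|\le\mu,\quad
|\eta_1-\eta_2|\ge1/\mu,\quad\delta_l\le\mu .
\]
\end{theorem}

\section{Notations and preliminary results}

We have $U_{\delta,\eta}=g_{\delta,\eta}U$, where
$g_{\delta,\eta}v(x)=\delta^{-n/2}v\bigl((x-(0,\eta))/\delta\bigr)$ is an
isometry of $X$ and of $L^q$. Let $D$ be one of the fields $\delta\pa_\delta$
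and $\delta\pa_{\eta_i}$. Put $\chi_D=n/2$ for the first and $\chi_D=0$ for
the others. Then $DU_{\delta,\eta}=g_{\delta,\eta}DU$, and differentiation
gives
\begin{equation}\label{log}
\Bigl|\frac{DU_{\delta,\eta}}{U_{\delta,\eta}}-\chi_D\Bigr|
\le\frac{n\delta}{\bigl((\delta+|y|)^2+|z-\eta|^2\bigr)^{1/2}}\le n .
\end{equation}

Fix $M>1$. Let $|\phi|\le M$, and let $\kappa_1,\kappa_2\in[1/M,M]$ be
constants. For $\xi=(\delta_1,\eta_1,\delta_2,\eta_2)$ with
$d=|\eta_1-\eta_2|>0$, put
\begin{gather*}
g_j=g_{\delta_j,\eta_j},\qquad U_j=g_jU,\qquad
W_j=\kappa_j^{-n/2}U_j,\qquad W=W_1+W_2,\\
\tau=\Bigl(\frac{\delta_1\delta_2}{d^2}\Bigr)^{n/2},\qquad
m_j=\int|\phi-\kappa_j|U_j^q,\qquad m=m_1+m_2+\tau .
\end{gather*}
Thus $\ip{W_j}{w}=\kappa_j\int W_j^pw$ for $w\in X$. Our small parameter is
\[
\beta=m+(\delta_1+\delta_2)/d .
\]
Unless more data have been fixed, constants $c,C>0$ depend only on $k,h,M$,
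and $o(1)$ tends to $0$ with $\beta$, uniformly in $\phi$, $\kappa_j$ and
$\xi$.

Let $D_1,\dots,D_{2h+2}$ be the fields $D$ of the two bubbles, and put
$\psi_l=D_l(U_1+U_2)$. By scale invariance, $\|\psi_l\|+\|D_l\psi_i\|\le C$.
We write $f=O_1(g)$ if $|f|+\sum_l|D_lf|\le Cg$, and define $o_1(g)$ in the
same way. By \eqref{log}, $W_j=O_1(W_j)$ pointwise. Derivatives of $I$ are
identified with vectors and operators on $X$.

\begin{proposition}\label{linear}
For small $\beta$, the operator
$L=I''(W)+\sum_i\ip{\cdot}{\psi_i}\psi_i$ is invertible on $X$, and
$\|L^{-1}\|\le C$.
\end{proposition}

\begin{proof}
Define $T_V$ by $\ip{T_Vv}{w}=p\int Vvw$, so that
$I''(u)=1-T_{\phi u_+^{p-1}}$. H\"older's inequality and (A) give
$\|T_V\|\le C|V|_{n+1}$. For $V\in C_c(\{y\ne0\})$ the operator $T_V$ is
compact by Rellich's theorem, so it is compact for every $V\in L^{n+1}$. Put
\[
S=T_{U^{p-1}}-\sum_D\ip{\cdot}{DU}DU,\qquad S_j=g_jSg_j^{-1}.
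\]
By (B), $1-S$ is obtained from the self-adjoint Fredholm operator
$1-T_{U^{p-1}}$ by adding an operator that is positive definite on its kernel
and zero on the orthogonal complement. Hence $1-S$ is invertible, and
$\|(1-S_j)^{-1}\|=\|(1-S)^{-1}\|$.

We have $L=1-S_1-S_2-T_V$ with $V=\phi W^{p-1}-U_1^{p-1}-U_2^{p-1}$, and
$\|T_V\|=o(1)$ by Lemma \ref{error}(a). Moreover $\|S_1S_2\|=o(1)$. Indeed,
$S$ is a norm limit of finite sums of operators $\ip{\cdot}{e}f$ with
$e,f\in C_c^\infty$, and for such functions $g_1e$ and $g_2f$ have disjoint
supports when $\beta$ is small. Therefore
\[
L=(1-S_1)(1-S_2)+o(1).\qedhere
\]
\end{proof}

\begin{proposition}\label{reduction}
There is $r_0>0$ such that, for small $\beta$, the equation
\begin{equation}\label{aux}
I'(W+v)+\sum_i\ip v{\psi_i}\psi_i=0
\end{equation}
has exactly one solution $v=v(\xi)$ with $\|v\|\le r_0$. It is $C^1$ in $\xi$,
and $\|v\|\le Cm^{1/q'}$. A point $\xi$ is critical for
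\[
J(\xi)=I(W+v)+\frac12\sum_i\ip v{\psi_i}^2
\]
if and only if $\ip v{\psi_i}=0$ for all $i$. In that case $W+v$ solves
\eqref{E}. If $\phi$ is radial in $y$, so is $v$.
\end{proposition}

\begin{proof}
Put $N(v)=I'(W+v)-I'(W)-I''(W)v$. Then \eqref{aux} reads
\[
v=-L^{-1}\bigl(I'(W)+N(v)\bigr).
\]
For $\|v\|\le1$ we have
$\|N'(v)\|\le C|(W+v)_+^{p-1}-W^{p-1}|_{n+1}\le C\|v\|^{\min(1,p-1)}$.
Choose $r_0$ so that $\|L^{-1}N'(v)\|\le1/2$ for $\|v\|\le r_0$. By Lemma
\ref{error}(b), $\|I'(W)\|\le Cm^{1/q'}$. The contraction principle now gives
existence, uniqueness and the bound. The implicit function theorem gives the
$C^1$ dependence, and uniqueness gives the symmetry.

Equation \eqref{aux} says that the expression defining $J$ is stationary in
$v$. So we may differentiate it with $v$ held fixed:
\begin{align}
D_lJ&=\ip{I'(W+v)}{D_lW}+\sum_i\ip v{\psi_i}\ip v{D_l\psi_i}\label{DJ}\\
&=-\sum_i\ip v{\psi_i}\bigl(\ip{\psi_i}{D_lW}-\ip v{D_l\psi_i}\bigr).\notag
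\end{align}
The $\psi_i$ of different bubbles are orthogonal up to $o(1)$, by the support
argument above. Hence the matrix in parentheses is, up to $o(1)$, block
diagonal, with blocks $\kappa_j^{-n/2}$ times the Gram matrix of the
independent functions $DU$. It is therefore invertible, which proves the
equivalence. If all $\ip v{\psi_i}$ vanish, then $I'(W+v)=0$ by \eqref{aux},
and $W+v\ne0$ because $v$ is small.
\end{proof}

\section{Proof of the main results}

Put $B=c_*\int U^p$,
$J_0=(\frac12-\frac1q)(\kappa_1^{-n}+\kappa_2^{-n})\|U\|^2$ and
\[
\Psi(\xi)=\frac1q\sum_{j=1}^2\kappa_j^{-n-1}\int(\kappa_j-\phi)U_j^q
-B(\kappa_1\kappa_2)^{-n/2}\,\tau .
\]

\begin{lemma}\label{expansion}
$J=J_0+\Psi+o_1(m)$.
\end{lemma}

\begin{proof}
By Lemma \ref{error}(c) it suffices to show that $J-I(W)=O_1(m^{2/q'})$,
because $2/q'=1+\frac1{n+1}>1$. Each of $\|v\|$, $\|I'(W)\|$ and
$\|D_lI'(W)\|$ is $O(m^{1/q'})$. Taylor's formula therefore gives
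$J-I(W)=O(m^{2/q'})$. By \eqref{DJ},
\begin{multline*}
D_lJ-D_lI(W)=\ip{D_lI'(W)}{v}+O(\|v\|^2)\\
-\int\phi\bigl[(W+v)_+^p-W^p-pW^{p-1}v\bigr]D_lW .
\end{multline*}
Since $|D_lW|\le CW$, the last integrand is at most $C(W^{p-1}v^2+|v|^q)$ in
absolute value; consider $|v|\le W/2$ and $|v|>W/2$ separately. Its integral
is thus $O(\|v\|^2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Take $\kappa_j=1+\va K(\bar x_j)$. Put $\theta_j=n/(2\gamma_j)$ and
$\theta=\theta_1+\theta_2>1$, and define $\ell$ by $\va\ell=\ell^\theta$, so
that $\ell\to0$ with $\va$. Introduce $t_j\in\R$ and $\zeta_j\in\R^h$ by
\[
\delta_j^{\gamma_j}=\ell e^{t_j},\qquad\eta_j=\bar\eta_j+\delta_j\zeta_j ,
\]
and let $(t,\zeta)$ range over a compact set. Then $\pa_{t_j}$ and
$\pa_{\zeta_{ji}}$ are combinations of the $D_l$ with bounded coefficients.

Since $K$ is bounded, $|K(\bar x_j+x)-K(\bar x_j)|\le C|x|^{\gamma_j}$ for all
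$x$. Hence $m=O(\ell^\theta)$ and $\beta\to0$. Rescaling, dominated
convergence and \eqref{log} give
\[
\int\bigl(K(x)-K(\bar x_j)-P_j(x-\bar x_j)\bigr)U_j^q=o_1(\ell).
\]
Also $\tau=\ell^\theta e^{\theta_1t_1+\theta_2t_2}d^{-n}$. By Lemma
\ref{expansion} and the homogeneity of $P_j$, the function
$\ell^{-\theta}(J-J_0)$ converges in $C^1_{\rm loc}$, as $\va\to0$, to
\[
G(t,\zeta)=e^{t_1}\Gamma_1(\zeta_1)+e^{t_2}\Gamma_2(\zeta_2)
-B_0e^{\theta_1t_1+\theta_2t_2}.
\]
Here $B_0=B|\bar\eta_1-\bar\eta_2|^{-n}$ and
$\Gamma_j(\zeta_j)=-\frac1q\int P_j(y,z+\zeta_j)U^q$.

Let $w_j=t_j-\theta_1t_1-\theta_2t_2$. The linear map $t\mapsto w$ has
determinant $1-\theta\ne0$, so $(w,\zeta)$ are coordinates. In them,
\begin{equation}\label{faces}
\pa_{t_j}G=e^{\theta_1t_1+\theta_2t_2}
\bigl(e^{w_j}\Gamma_j(\zeta_j)-B_0\theta_j\bigr).
\end{equation}
Consider the box $|w_j|\le R$, $|\zeta_{ji}|\le r$. By \eqref{sign} we can fix
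$r$ so small that $\Gamma_j>0$ there. For large $R$, \eqref{faces} is negative
on the face $w_j=-R$ and positive on the face $w_j=R$. Next, the function
$s\mapsto\int|z_i+s|^{\gamma_j}U^q$ is even and strictly convex, so
$\pa_{\zeta_{ji}}G$ has the sign of $-a_{ji}\zeta_{ji}$. It therefore has
opposite signs on the faces $\zeta_{ji}=\pm r$.

These signs are strict, so the corresponding derivatives of $J$ share them for
small $\va$. The Poincar\'e--Miranda theorem \cite{Ku} states that a
continuous map from a box in $\R^e$ to $\R^e$ has a zero if, for each $i$, its
$i$th component has opposite signs on the $i$th pair of faces. Thus $J$ has a
critical point in the box. By Proposition \ref{reduction}, $W+v$ solves
\eqref{E}. Finally, $\|W+v-U_1-U_2\|\le C\va+\|v\|\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Rename $j_1,j_2$ as $1,2$, take $\kappa_j=K_j$, and assume $\nu\le1$. No
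constant below depends on the choice of $\bar\eta_2$. For small $r<\nu/4$ and
$|\bar\eta_1-\bar\eta_2|\ge2$, we minimize $J$ over
\[
\Omega=\{\xi:\ 0<\delta_j\le r,\ |\eta_j-\bar\eta_j|\le r,\ j=1,2\}.
\]
If $0<\gamma\le\gamma_j$ and $\gamma<n+1$, then
$|\phi-\kappa_j|\le C|x-\bar x_j|^\gamma$ everywhere, so
\begin{equation}\label{upper}
m_j\le C_\gamma(\delta_j+|\eta_j-\bar\eta_j|)^\gamma .
\end{equation}
Taking $\gamma=n$, we see that $\sup_\Omega\beta\to0$ as $r\to0$.

We claim that $\int(\kappa_j-\phi)U_j^q\ge m_j/2$ for small $r$. This is clear
if $K_j=\sup\phi$, so let $\gamma_j\le n+1$. For $|x-\bar x_j|\ge2r$, the
function $U_j^q$ is comparable to $\delta_j^{n+1}|x-\bar x_j|^{-2n-2}$. Hence
the part of $m_j$ coming from outside $B_\nu(\bar x_j)$ is at most
$C\delta_j^{n+1}$. Inside this ball $\kappa_j-\phi\ge a_0|x-\bar x_j|^{n+1}$,
so the inner part is at least $c\,\delta_j^{n+1}\log(\nu/2r)$. The claim
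follows. By Lemma \ref{expansion}, we can now fix $r\le\mu$ so small that on
$\Omega$ we have $\|v\|\le\mu$ and
\begin{equation}\label{two}
c(m_1+m_2)-C\tau\le J-J_0\le C(m_1+m_2)-c\tau .
\end{equation}

Suppose that $\max(\delta_j,|\eta_j-\bar\eta_j|)=r$ for some $j$. The set
$\{\delta_j\le|y|\le2\delta_j,\ |z-\eta_j|\le\delta_j\}$ carries a fixed
positive part of $\int U_j^q$, and $r/2\le|x-\bar x_j|\le4r$ on it. Hence
$m_j\ge cr^{n+2}$, whereas $\tau\le r^nd^{-n}$. So for all large
$|\bar\eta_2|$ we have $J>J_0$ at these boundary points, and also $d\ge1/\mu$
on $\Omega$. Fix such an $\bar\eta_2$.

Choose $\gamma$ with $n<\gamma<\min(\gamma_1,n+1)$. Take $\eta_j=\bar\eta_j$,
$\delta_1=s^{1/\gamma}$ and $\delta_2=s^{1/n}$. By \eqref{upper} and
\eqref{two},
\[
J-J_0\le Cs-c\,d^{-n}s^{(1+n/\gamma)/2}<0\qquad\text{for small }s>0 .
\]
On the other hand, $J-J_0\ge-C\tau\to0$ as $\delta_1\delta_2\to0$. Thus $J$
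attains its minimum at an interior point of $\Omega$, and Proposition
\ref{reduction} gives the solution.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Take $k=n+1$ and $h=1$. Under the substitution of Proposition \ref{equiv},
$\rho^2=|x|$, and the hypotheses become those of Theorems \ref{T3} and
\ref{T4}. In the first case $P_j=b_j|y|^{\gamma_j}+a_j|z|^{\gamma_j}$ is
negative for $x\ne0$, so \eqref{sign} holds. The solutions found above are
radial in $y$ by Proposition \ref{reduction}. Proposition \ref{equiv} carries
them to the required solutions, with $\lambda_j=\delta_j^{-1/2}$.
\end{proof}

\section{Appendix}

The two lemmas below use only the notation of Sections 3 and 4.

\begin{lemma}\label{interaction}
We have $\ip{U_1}{U_2}=B\tau+o_1(\tau)$ and
\[
\int|\phi-\kappa_1|U_1^pU_2+\int|\phi-\kappa_2|U_2^pU_1
+\int(U_1U_2)^{q/2}=o(\tau).
\]
\end{lemma}

\begin{proof}
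Consider any sequence of data with $\beta\to0$. After applying $g_1^{-1}$ we
may assume that $U_1=U$ and $U_2=U_{\delta,\eta}$. Then $|\eta|\to\infty$,
$\delta/|\eta|\to0$ and $\tau=\delta^{n/2}|\eta|^{-n}$. The function
$U_2/\tau$ tends to $c_*$ pointwise, and it is at most $2^nc_*$ on
$\{|x|\le|\eta|/2\}$. Outside this ball, scaling gives
\[
\int_{|x|>|\eta|/2}\frac{U^pU_2}\tau
\le C\int_{|x|>|\eta|/2}\frac{|\eta|^n}{|x|^{n+2}|x-(0,\eta)|^n}
\le\frac C{|\eta|}.
\]
Therefore
\[
U^pU_2/\tau\to c_*U^p\quad\text{in }L^1 .
\]
Consequently $\tau^{-1}\int fU^pU_2\to Bf_0$ whenever $f$ is uniformly bounded
and converges locally in measure to a constant $f_0$. We apply this four
times.
\begin{itemize}
\item The choice $f=1$ gives $\ip{U_1}{U_2}=(B+o(1))\tau$.
\item Let $D$ be a field of the second bubble and $f=DU_2/U_2$. Then
$f_0=\chi_D$ by \eqref{log}, so $D\ip{U_1}{U_2}=(B\chi_D+o(1))\tau$. Note also
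that $D\tau=(\chi_D+o(1))\tau$.
\item For $f=|\phi-\kappa_1|$ we have $f_0=0$, because $m_1\to0$.
\item For $f=\min(1,U_2/U)^{1/n}$ we have $f_0=0$. On $\{U_2\le U_1\}$,
$fU_1^pU_2=(U_1U_2)^{q/2}$.
\end{itemize}
Exchanging the two bubbles gives the remaining assertions.
\end{proof}

\begin{lemma}\label{error}
For small $\beta$:
\begin{itemize}
\item[\rm(a)] $\int|\phi W^{p-1}-U_1^{p-1}-U_2^{p-1}|^{n+1}\le Cm$;
\item[\rm(b)] $\|I'(W)\|+\sum_l\|D_lI'(W)\|\le Cm^{1/q'}$;
\item[\rm(c)] $I(W)=J_0+\Psi+o_1(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the pointwise bounds
\begin{align}
W^{p-1}-W_1^{p-1}-W_2^{p-1}&=O\bigl((W_1W_2)^{(p-1)/2}\bigr),\label{a}\\
W^p-W_1^p-W_2^p&=O_1(W_1W_2W^{p-2}),\label{b}\\
\Theta:=W^q-W_1^q-W_2^q-qW_1^pW_2-qW_1W_2^p&=O_1\bigl((W_1W_2)^{q/2}\bigr).
\label{c}
\end{align}
Each left side is a symmetric homogeneous function $f(W_1,W_2)$, and
$W_j=O_1(W_j)$. By Euler's identity it suffices to bound $f(1,b)$ and
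$b\,\pa_bf(1,b)$ for $0<b\le1$. In the three cases these are $O(b+b^{p-1})$,
$O(b)$ and $O(b^2+b^p)$, which is enough because $p\le3$.

(a) Since $U_j^{p-1}=\kappa_jW_j^{p-1}$ and $(p-1)(n+1)=q$, \eqref{a} bounds
the integral by $C(m_1+m_2)+C\int(U_1U_2)^{q/2}$. Apply Lemma
\ref{interaction}.

(b) We have $\ip{I'(W)}{w}=\int Ew$, where by \eqref{b}
\[
E=\sum_j\kappa_jW_j^p-\phi W^p
=O_1\Bigl(\sum_j|\phi-\kappa_j|W_j^p+\frac{W_1W_2}{W^2}\,W^p\Bigr).
\]
The factors $|\phi-\kappa_j|$ and $W_1W_2/W^2$ are bounded, so their $q'$th
powers are at most a constant times their first powers. As $pq'=q$,
\[
\int\bigl(|E|+|D_lE|\bigr)^{q'}\le C(m_1+m_2)+C\int W_1W_2W^{p-1}\le Cm .
\]
In the last step we used
$\int W_1W_2W^{p-1}\le C\int(U_1^pU_2+U_1U_2^p)=2C\ip{U_1}{U_2}$ and Lemma
\ref{interaction}. Now (b) follows from H\"older's inequality and (A).

(c) Expand $W^q$ by the definition of $\Theta$, and use
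$\ip{W_1}{W_2}=\kappa_1\int W_1^pW_2=\kappa_2\int W_2^pW_1$. This gives the
identity
\begin{align*}
I(W)={}&J_0+\frac1q\sum_j\int(\kappa_j-\phi)W_j^q-\ip{W_1}{W_2}\\
&+\int(\kappa_1-\phi)W_1^pW_2+\int(\kappa_2-\phi)W_2^pW_1
-\frac1q\int\phi\,\Theta .
\end{align*}
By \eqref{c} and Lemma \ref{interaction}, the first line is
$J_0+\Psi+o_1(\tau)$ and the second is $o_1(\tau)$.
\end{proof}

The rest of this section is not used in the proofs above. It shows that
\eqref{extra} cannot be omitted. Let $h=1$ and $n+1<\gamma<n+2$. Choose $\phi$
positive, bounded, continuous, radial in $y$ and $3$-periodic in $z$, with
$\phi=2-|x|^\gamma$ for $|x|\le1$. The integral
\[
\Lambda=\int(\phi-2)|x|^{-2n-2}
\]
converges, and we make it positive by taking $\phi$ large on $\{|y|\ge2\}$.
With $\bar\eta_j=3j$ and $\gamma_j=\gamma$, the hypotheses of
\cite[Theorem 2.4]{CPY} hold, and the corresponding $\Phi$ satisfies those of
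\cite[Theorem 1.2]{CPY}.

\begin{proposition}\label{counter}
For this $\phi$ and small $\mu$, there are no indices $j_1,j_2$ for which
\eqref{E} has a solution of the form in Theorem \ref{T4}. Hence \eqref{P} has
no cylindrical solution of the form in Theorem \ref{T2} for small $\mu$.
\end{proposition}

\begin{proof}
Suppose that there are such solutions $u$, with parameters $\xi^0$, along a
sequence $\mu\to0$. Take $\kappa_j=\phi(0,\eta_j^0)\to2$, so that
$\|u-W(\xi^0)\|\to0$. Minimize $\|u-W(\xi)\|$ over the box
$|\eta_j-\eta_j^0|\le\delta_j^0$, $\frac12\le\delta_j/\delta^0_j\le2$. On its
boundary $\|W(\xi)-W(\xi^0)\|\ge c$, since bubbles with different indices are
almost orthogonal. So the minimum is at an interior point $\xi$. There
$v=u-W$ is orthogonal to every $\psi_i$, and $\|v\|$ and $\beta$ tend to $0$.
Thus $v$ solves \eqref{aux}. By Proposition \ref{reduction} and Lemma
\ref{expansion},
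\begin{equation}\label{nec}
D_l\Psi(\xi)=o(m)\qquad\text{for all }l .
\end{equation}

Fix $j$ and translate by a period so that $\eta_j\to0$. Write $(\delta,\eta)$
for $(\delta_j,\eta_j)$, and put
$\omega_j=\delta|\eta|^{\gamma-1}+\delta^{n+1}$. Expand
\[
\phi(y,\eta+z)=\phi(0,\eta)+bz+R(x),\qquad b=-\gamma|\eta|^{\gamma-2}\eta .
\]
Since $\gamma>2$, Taylor's formula gives
$|R|\le C|\eta|^{\gamma-3/2}|x|^{3/2}$ for $|x|\le|\eta|$. Hence
\[
\int_{|x|\le|\eta|}|R|U_{\delta,0}^q\le C|\eta|^{\gamma-3/2}\delta^{3/2}
=C(\delta|\eta|^{\gamma-1})^{1-\alpha}(\delta^\gamma)^\alpha=o(\omega_j),
\]
where $\alpha=1/(2\gamma-2)$. For $|x|\ge|\eta|$ we have
$|R|\le C\min(|x|^\gamma,|x|)$. On this set $\delta^{-n-1}RU_{\delta,0}^q$ is
dominated by a fixed integrable function, and it tends pointwise to
$c_*^q(\phi-2)|x|^{-2n-2}$. Using \eqref{log} and the evenness of $U$ in $z$,
we obtain
\begin{align*}
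\delta\pa_\delta\int\phi\,U_j^q&=(n+1)c_*^q\Lambda\,\delta^{n+1}+o(\omega_j),\\
\delta\pa_\eta\int\phi\,U_j^q&=b\,\delta\int U^q+o(\omega_j).
\end{align*}
The same bounds give $m_j=O(\omega_j)$, because
$|\phi(0,\eta)-\kappa_j|\le C\delta(|\eta|+\delta)^{\gamma-1}$.

Put $\omega=\omega_1+\omega_2+\tau$, so that $m=O(\omega)$. The translation
equations in \eqref{nec} give $\delta|\eta|^{\gamma-1}=o(\omega)$ for each
$j$. In the dilation equations the curvature term and the interaction term are
both negative, since $\Lambda>0$. So they give $\delta^{n+1}+\tau=o(\omega)$
for each $j$. Adding these relations yields $\omega=o(\omega)$, a
contradiction. The last assertion follows by the change of variables of
Proposition \ref{equiv}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BT} M. Badiale and G. Tarantello, A Sobolev--Hardy inequality with
applications to a nonlinear elliptic equation arising in astrophysics,
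\emph{Arch. Ration. Mech. Anal.} 163 (2002), 259--293.

\bibitem{Ba} A. Bahri, \emph{Critical Points at Infinity in Some Variational
Problems}, Pitman Res. Notes Math. 182, Longman, 1989.

\bibitem{CNY} D. Cao, E. Noussair and S. Yan, On the scalar curvature equation
$-\Delta u=(1+\va K)u^{(N+2)/(N-2)}$ in $\R^N$, \emph{Calc. Var. Partial
Differential Equations} 15 (2002), 403--419.

\bibitem{CPY} D. Cao, S. Peng and S. Yan, On the Webster scalar curvature
problem on the CR sphere with a cylindrical-type symmetry, arXiv:0811.4255
(2008). Our references are to this preprint.

\bibitem{CFMS} D. Castorina, I. Fabbri, G. Mancini and K. Sandeep,
Hardy--Sobolev extremals, hyperbolic symmetry and scalar curvature equations,
\emph{J. Differential Equations} 246 (2009), 1187--1206.

\bibitem{FU} V. Felli and F. Uguzzoni, Some existence results for the Webster
scalar curvature problem in presence of symmetry, \emph{Ann. Mat. Pura Appl.}
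183 (2004), 469--493; arXiv:math/0212143.

\bibitem{JL} D. Jerison and J. M. Lee, The Yamabe problem on CR manifolds,
\emph{J. Differential Geom.} 25 (1987), 167--197.

\bibitem{KS} M. Klaus and B. Simon, Binding of Schr\"odinger particles through
conspiracy of potential wells, \emph{Ann. Inst. H. Poincar\'e Sect. A} 30
(1979), 83--87.

\bibitem{Ku} W. Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer. Math.
Monthly} 104 (1997), 545--550.

\bibitem{MU} A. Malchiodi and F. Uguzzoni, A perturbation result for the
Webster scalar curvature problem on the CR sphere, \emph{J. Math. Pures Appl.}
81 (2002), 983--997.

\bibitem{QTW} J. Qiang, Z. Tang and H. Wang, The CR Nirenberg problem, Part
II: existence and topological degree, arXiv:2610.15597 (2026).

\bibitem{Rey} O. Rey, The role of the Green's function in a nonlinear elliptic
equation involving the critical Sobolev exponent, \emph{J. Funct. Anal.} 89
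(1990), 1--52.

\bibitem{TWZ} Z. Tang, H. Wang and B. Zhang, On the CR Nirenberg problem:
density and multiplicity of solutions, arXiv:2404.13622 (2024).

\bibitem{VT} M. M. Vainberg and V. A. Trenogin, \emph{Theory of Branching of
Solutions of Non-linear Equations}, Noordhoff, 1974.

\bibitem{WZ} W. Wu and F. Zhong, Existence of periodic solutions for the
Grushin critical problem, arXiv:2504.05972 (2025).

\bibitem{Yan} S. Yan, Concentration of solutions for the scalar curvature
equation on $\R^N$, \emph{J. Differential Equations} 163 (2000), 239--264.

\end{thebibliography}
\end{document}
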